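\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\title{Desarguesian projections of $q$-Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\noindent\end{trivlist}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tJ}{\tilde{J}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\End}{End}

\begin{document}
\maketitle

\begin{abstract}
Projecting a $q$-Steiner system from a point gives a $q$-analog of a group
divisible design. The point is called an $\alpha$-point if the groups form a
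Desarguesian spread. For a $q$-analog of the Fano plane it was known that,
if $q$ is prime or even, no hyperplane consists of $\alpha$-points.

We prove that a $q$-analog of the Fano plane has only $O(q^3)$ $\alpha$-points
among its more than $q^6$ points, and that for every $q$ no $5$-dimensional
subspace consists of $\alpha$-points. In an arbitrary $q$-Steiner system
$S(2,3,v)_q$ the proportion of $\alpha$-points is less than
$\frac1q+\frac1{q+1}$, and for fixed $q\geq 3$ it decreases exponentially
with $v$.

All bounds hold for packing designs, for which the exponent $3$ cannot be
lowered below $2$.
\end{abstract}

\section{Introduction}

Designs over finite fields go back to work of Cameron~\cite{Cameron} and
Delsarte~\cite{Delsarte} in the 1970s. A \emph{$q$-Steiner system}
$S(t,k,v)_q$ is a set of $k$-dimensional subspaces of $\GF(q)^v$, the
\emph{blocks}, such that each $t$-dimensional subspace lies in precisely one
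of them. The first examples with $1<t<k<v$ were the systems $S(2,3,13)_2$
of~\cite{BEOVW}. Keevash, Sah and Sawhney~\cite{KSS} then proved that for
fixed $q$, $t$ and $k$ the divisibility conditions are sufficient once $v$ is
large. The smallest case $S(2,3,7)_q$, the \emph{$q$-analog of the Fano
plane}, is undecided for every $q$.

Buratti, Kiermaier, Kurz, Naki\'c and Wassermann~\cite{BKKNW} related this
problem to group divisible designs. A $(v,g,k,\lambda)_q$-GDD consists of a
spread of $g$-dimensional subspaces of $\GF(q)^v$, the \emph{groups}, and a set
of $k$-dimensional blocks. A $2$-dimensional subspace lies in no block if it
is contained in a group, and in exactly $\lambda$ blocks otherwise. By
\cite[Theorem~3]{BKKNW}, the projection of an $S(2,3,v)_q$ from a point $P$ is
a $(v-1,2,3,q^2)_q$-GDD, whose groups are the images of the blocks through
$P$. A $(6,2,3,q^2)_q$-GDD exists for every $q$, see~\cite{EH} and
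\cite[Theorem~4]{BKKNW}, and it is asked in~\cite{BKKNW} whether such a design
can be lifted to a $q$-analog of the Fano plane. Both the infinite series and
the computer search in~\cite{BKKNW} use the Desarguesian spread as the set of
groups. This leads to the question of how often a projection of a $q$-Steiner
system can be of this kind.

\begin{definition}
Let $V$ be a vector space of odd dimension $v\geq 7$ over $\GF(q)$. A
\emph{packing} of $V$ is a set $\cB$ of $3$-dimensional subspaces (blocks)
such that no $2$-dimensional subspace is contained in two of them. A
$1$-dimensional subspace $P$ is an \emph{$\alpha$-point} of $\cB$ if
\[
 \{B/P \mid P\leq B\in\cB\}
\]
is a Desarguesian line spread, that is, the set of all $1$-dimensional
subspaces for some $\GF(q^2)$-vector space structure on $V/P$ extending the
given one over $\GF(q)$.
\end{definition}

The $\alpha$-points of a $q$-analog of the Fano plane have been studied for
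thirty years. Thomas~\cite{Thomas} showed that at least one point is not an
$\alpha$-point. Heden and Sissokho~\cite{HS} proved for $q=2$ that every
hyperplane contains such a point, and Kiermaier~\cite{Kiermaier} extended this
to all $q$ which are prime or even. Recently, Kurz~\cite{Kurz} has examined
the binary case in more detail and obtained a further restriction on
hyperplanes, again for $q$ prime or even. The hyperplane condition can be met
by only $q+1$ points which are not $\alpha$-points.

\medskip
We show that, on the contrary, $\alpha$-points are rare. Our main result,
Theorem~\ref{thm:main}, states that a packing of $\GF(q)^7$ has at most
$cq^3$ $\alpha$-points, where $c$ is an absolute constant. This is the order
of the square root of the number of all points. Theorem~\ref{thm:five} removes
the condition on $q$ from Kiermaier's theorem and replaces hyperplanes by
$5$-dimensional subspaces. Theorems~\ref{thm:general} and~\ref{thm:exp} give
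bounds in every dimension, and thus apply to the systems of~\cite{BEOVW}
and~\cite{KSS}.

The proofs are guided by a well-known example over the real numbers. For the
cross product on $\mathbb{R}^7$, the subspaces $\gen{x,y,x\times y}$ form an
analog of the Fano plane, and each point $\gen{x}$ carries the complex
structure $y\mapsto x\times y$. (Octonion algebras were studied in connection
with the $q$-analog of the Fano plane by van der Noort.) Two of these
complex structures generate the quaternions on the quotient by the block
through the two points. We prove that a large set of $\alpha$-points forces a
product of the same type. Since finite division rings are commutative, two
blocks must then overlap.

We do not decide the existence of a $q$-analog of the Fano plane, and we do
not exclude that some GDD on the Desarguesian spread can be lifted. No
improvement of results specific to $q=2$ is claimed.

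\section{Preliminaries}

Subspaces of dimension $1$, $2$, $3$ and $4$ are called points, lines, planes
and solids, and we write $[n]=(q^n-1)/(q-1)$. Let $\cB$ be a packing of $V$. A
non-zero vector $x$ is also used as a name for the point $\gen{x}$.

Let $x$ be an $\alpha$-point. We lift the multiplication by an element of
$\GF(q^2)\setminus\GF(q)$ from $V/\gen{x}$ to a map $J_x\in\End(V)$, called a
\emph{structure map}. It satisfies
\begin{equation}\label{eq:quadratic}
 J_xx\in\gen{x}\quad\text{and}\quad (J_x^2-s_xJ_x+n_x)V\leq\gen{x},
\end{equation}
where the polynomial $T^2-s_xT+n_x$ is irreducible over $\GF(q)$. For every
$z\notin\gen{x}$ the vectors $x,z,J_xz$ are independent, and
\[
 B(x,z)=\gen{x,z,J_xz}
\]
is the block containing $x$ and $z$. For two distinct $\alpha$-points we
therefore have
\begin{equation}\label{eq:compatible}
 \gen{x,y,J_xy}=\gen{x,y,J_yx}.
\end{equation}
This block $B$ is invariant under $J_x$ and $J_y$, so both maps act on $V/B$.

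The first lemma is a form of a fact used in~\cite{Kiermaier}: a
$5$-dimensional subspace cannot be the union of the blocks through each of two
different points.

\begin{lemma}\label{lem:noline}
Let $x,y$ be distinct $\alpha$-points and $B=B(x,y)$. For every $z\notin B$,
the vectors $z$, $J_xz$, $J_yz$ are independent modulo $B$. In particular,
$J_x$ and $J_y$ have no common invariant line in $V/B$.
\end{lemma}
\begin{Proof}
As $J_x$ has no eigenvector in $V/B$, a dependence has the form $Dz\in B$ with
$D=J_y-aJ_x-c$. Put $L=\gen{x,y}$. We have $Dx\in B\setminus L$, so after
adding a multiple of $x$ to $z$ we may assume that $Dz\in L$. Then
\[
 J_yz+b'y=aJ_xz+cz+a'x
\]
for some scalars $a',b'$. This vector is independent of $z$ and lies in both
$B(y,z)$ and $B(x,z)$. Hence these two blocks are equal. They contain $L$, so
they are equal to $B$, which contradicts $z\notin B$.
\end{Proof}

On $V/B$ we consider the operator
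\[
 C_{xy}=J_xJ_y+J_yJ_x-s_yJ_x-s_xJ_y .
\]
By~\eqref{eq:quadratic}, both $J_xC_{xy}$ and $C_{xy}J_x$ are equal to
$J_xJ_yJ_x-n_xJ_y-s_yJ_x^2$. So $C_{xy}$ commutes with $J_x$, and by symmetry
with $J_y$. Furthermore, for all scalars $a,b$ we have on $V/B$
\begin{equation}\label{eq:square}
 (aJ_x+bJ_y)^2=(as_x+bs_y)(aJ_x+bJ_y)-a^2n_x-b^2n_y+ab\,C_{xy}.
\end{equation}

\begin{lemma}\label{lem:wedderburn}
Let $x,y$ be distinct $\alpha$-points and $B=B(x,y)$. Then $C_{xy}$ has no
eigenvalue in $\GF(q)$, and $J_x$ and $J_y$ do not commute on any non-zero
common invariant subspace of $V/B$.
\end{lemma}
\begin{Proof}
The eigenspaces of $C_{xy}$ are invariant under $J_x$ and $J_y$. So if one of
the assertions fails, there is a non-zero common invariant subspace $M$ on
which $J_yJ_x$ is a linear combination of $1,J_x,J_y,J_xJ_y$. We take $M$
minimal. The algebra generated by $J_x$ and $J_y$ on $M$ is spanned by these
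four elements, and $M$ is a faithful simple module for it. By Wedderburn's
theorems it is the algebra of $r\times r$ matrices over some field $\GF(q^e)$,
where $r^2e\leq4$ and $\dim M=re$. If $r=2$, then $e=1$. If $r=1$, the algebra
is a finite field generated by two elements of degree two, so $e=2$. In both
cases $\dim M=2$, which contradicts Lemma~\ref{lem:noline}.
\end{Proof}

\section{Necessary conditions in arbitrary dimension}

Let $x$, $y$ and $w=x+y$ be three collinear $\alpha$-points. We put
$L=\gen{x,y}$, $B=B(x,y)$ and $m=\dim V/B=v-3$. For $a,b,c\in\GF(q)$ let
\[
 D_{a,b,c}=J_w-aJ_x-bJ_y-c .
\]

\begin{lemma}\label{lem:relation}
For every $\alpha$-point $z\notin B$ there are $a,b,c\in\GF(q)$ with
$D_{a,b,c}\,z\in L$. They are uniquely determined by $z+B$.
\end{lemma}
\begin{Proof}
Since $J_z$ is linear, \eqref{eq:compatible} yields
\[
 J_wz\in B(z,w)\leq B(z,x)+B(z,y)=L+\gen{z,J_xz,J_yz}.
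\]
The uniqueness follows from Lemma~\ref{lem:noline}.
\end{Proof}

\begin{lemma}\label{lem:kernel}
The kernel $Z$ of $D_{a,b,c}$ on $V/B$ has dimension at most $3m/4$. If
$ab=0$, then $Z=0$.
\end{lemma}
\begin{Proof}
For $ab=0$ we apply Lemma~\ref{lem:noline} to the pair $x,w$ or $y,w$. Now let
$ab\neq0$ and
\[
 Z_1=Z\cap J_w^{-1}Z,\qquad Z_2=Z_1\cap J_x^{-1}Z_1 .
\]
By~\eqref{eq:quadratic}, $Z_1$ is invariant under $J_w$ and $Z_2$ is invariant
under $J_x$. On $Z_1$ we have $aJ_x+bJ_y=J_w-c$. So by~\eqref{eq:square},
$Z_1$ is invariant under $C_{xy}$, and there are scalars $\gamma,\delta$ with
\[
 C_{xy}=\gamma+\delta J_w\quad\text{on } Z_1.
\]
For $z\in Z_2$ we get $J_yz=b^{-1}(J_w-aJ_x-c)z\in Z_1$. Applying this also to
$J_xz\in Z_2$, we see that
\[
 J_xJ_yz=C_{xy}z-J_yJ_xz+s_yJ_xz+s_xJ_yz\in Z_1 .
\]
Thus $Z_2$ is invariant under $J_y$, and hence under $J_w$.

Assume that $Z_2\neq0$. If $\delta=0$, then $C_{xy}$ has the eigenvalue
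$\gamma$. If $\delta\neq0$, then $J_w$ commutes with $J_x$ on $Z_2$. Both are
excluded by Lemma~\ref{lem:wedderburn}. So $Z_2=0$, and the bound follows from
$\dim Z_2\geq2\dim Z_1-m$ and $\dim Z_1\geq2\dim Z-m$.
\end{Proof}

These two lemmas lead to the following bounds.

\begin{theorem}\label{thm:general}
Let $N$ be the number of $\alpha$-points of a packing of $\GF(q)^v$. Then
\[
 N\leq[v-1]+q^{v-2}<\Bigl(\frac1q+\frac1{q+1}\Bigr)[v].
\]
If three $\alpha$-points are collinear, then also $N<q^{(3v+7)/4}$.
\end{theorem}
\begin{Proof}
If no three $\alpha$-points are collinear, we count along the lines through
one of them and get $N\leq1+[v-1]$. Otherwise we use the notation above.

Call $(a,b,c)$ \emph{exceptional} if $D_{a,b,c}B\leq L$. There is at most one
exceptional triple: evaluation at $x$ determines $b$, evaluation at $y$
determines $a$, and evaluation at a vector of $B\setminus L$ then determines
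$c$.

The points of $V$ above a point $\gen{z_0+B}$ of $V/B$ are represented by the
$q^3$ vectors $z\in z_0+B$. If there is an $\alpha$-point among them, then by
Lemma~\ref{lem:relation} there is one triple such that $D_{a,b,c}\,z\in L$ for
all these $\alpha$-points, and $z_0+B$ is in the kernel of $D_{a,b,c}$ on
$V/B$. Unless the triple is exceptional, this condition holds for at most
$q^2$ vectors in $z_0+B$.

Let $l=\lfloor3m/4\rfloor\leq m-1$. By Lemma~\ref{lem:kernel}, the exceptional
triple occurs for at most $[l]$ points of $V/B$. Hence
\[
 N\leq[3]+q^2[m]+(q^3-q^2)[m-1]=[v-1]+q^{v-2}.
\]
The strict inequality in the statement follows from $[v]>q[v-1]$ and
$[v]>(q+1)q^{v-2}$. Moreover, only the $q(q-1)^2$ triples with $ab\neq0$
occur, each for at most $[l]$ points of $V/B$. Therefore
\[
 N\leq[3]+q^3(q-1)^2[l]+(q^3-q^2)[l]=[3]+q^2(q^2-q+1)(q^l-1)<q^{l+4},
\]
and $l+4\leq(3v+7)/4$.
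\end{Proof}

\begin{theorem}\label{thm:exp}
For every $q\geq3$ there is a number $\rho<q$ such that a packing of
$\GF(q)^v$ has $O_q(\rho^v)$ $\alpha$-points.
\end{theorem}
\begin{Proof}
By Theorem~\ref{thm:general} we may assume that no three $\alpha$-points are
collinear. Choose non-zero $a,b,c\in\GF(q)$ with $a+b+c=0$, and let $A$ contain
one generator of each $\alpha$-point. Then the equation $ax+by+cz=0$ has in
$A$ only the solutions with $x=y=z$. Ellenberg and
Gijswijt~\cite[Theorem~4]{EG} proved that a subset of $\GF(q)^v$ with this
property has at most $3\rho^v$ elements, for some $\rho<q$ depending only
on~$q$.
\end{Proof}

\begin{remark}
By Theorem~\ref{thm:general}, every $S(2,3,v)_q$ with $v\geq7$ projects to a
GDD on a non-Desarguesian spread. By~\cite{KSS}, such GDDs therefore exist for
every $q$. If the automorphism group of the system is transitive on the
points, then none of its projections has a Desarguesian spread as its groups.
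\end{remark}

\section{$\alpha$-points and the $q$-analog of the Fano plane}

From now on, $v=7$. The next proof uses symplectic polarities. Their
connection with $\alpha$-points was already exploited
in~\cite{Thomas,Kiermaier}.

\begin{lemma}\label{lem:solid}
A solid which consists of $\alpha$-points contains a block.
\end{lemma}
\begin{Proof}
Assume that the solid $S$ contains no block. For each point $x$ of $S$, the
linear map $S/\gen{x}\to V/S$ induced by $J_x$ is then injective, and hence
bijective. Let $H$ be a hyperplane containing $S$. It follows that
\[
 x^\perp=\{z\in S\mid J_xz\in H\}
\]
is a plane through $x$. For distinct points, $y\in x^\perp$ means
$B(x,y)\leq H$, so this relation is symmetric.

The map $x\mapsto x^\perp$ is injective. Indeed, suppose that
$x^\perp=y^\perp=E$ for distinct points $x,y$. Then $z^\perp=E$ for all
$z\in E\setminus\gen{x,y}$. So for $w\in S\setminus E$, the plane $w^\perp$
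contains neither $x$ nor any of these $z$. But it meets $E$ in a line, which
is impossible.

By symmetry, $x^\perp\cap y^\perp\leq z^\perp$ for all points $z$ on
$\gen{x,y}$. Thus $\perp$ is a polarity of $\PG(S)$ all of whose points are
absolute. Such a polarity is given by an alternating form $\omega_H$,
see~\cite[Chapter~2]{Hirschfeld}.

Now take three hyperplanes $H_1,H_2,H_3$ with intersection $S$. In Pl\"ucker
coordinates, the lines of $S$ on which the three forms $\omega_{H_i}$ vanish
are described by three linear equations and one quadratic equation in six
variables. By the Chevalley--Warning theorem there is such a line. Its block
lies in $H_1\cap H_2\cap H_3=S$, a contradiction.
\end{Proof}

\begin{theorem}\label{thm:five}
For every prime power $q$ and every packing of $\GF(q)^7$, each
$5$-dimensional subspace contains a point which is not an $\alpha$-point.
\end{theorem}
\begin{Proof}
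Suppose that the $5$-dimensional subspace $T$ consists of $\alpha$-points. By
Lemma~\ref{lem:solid}, each of the $[5]$ solids in $T$ contains a block. It
contains only one, as two planes in a solid share a line. Each block in $T$
lies in $q+1$ of these solids. But $q+1$ does not divide $[5]$.
\end{Proof}

For the main theorem we need two more facts on $\alpha$-points in a subspace.

\begin{lemma}\label{lem:pairs}
Let $\Sigma\leq V$ be a subspace of dimension at least $5$.
\begin{enumerate}
\item All $\alpha$-points $x$ in $\Sigma$, with at most one exception, satisfy
$\Sigma+J_x\Sigma=V$.
\item In every set of more than $2q^3$ $\alpha$-points in $\Sigma$ there are
two distinct points $x,y$ with $B(x,y)\leq\Sigma$.
\end{enumerate}
\end{lemma}
\begin{Proof}
Part 1: The subspace $\Sigma+J_x\Sigma$ contains $x$ and is invariant under
$J_x$, so its dimension is odd. If it is not $V$, then $\dim\Sigma=5$ and
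$\Sigma$ is invariant under $J_x$. If this happened for two points $x,y$, then
$\Sigma/B(x,y)$ would be a common invariant line, contradicting
Lemma~\ref{lem:noline}.

Part 2: We may assume $\Sigma\neq V$. Let $A$ be a set of $N$ $\alpha$-points
in $\Sigma$ without such a pair. For $x\in A$, the subspace
$E_x=\{z\in\Sigma\mid J_xz\in\Sigma\}$ has dimension at least
$2\dim\Sigma-7$. It is the union of the blocks through $x$ inside $\Sigma$, so
it contains no other point of $A$.

If $\dim\Sigma=5$, then $\Sigma$ contains at least $N$ blocks. Their
annihilators are pairwise disjoint lines in the dual space of $\Sigma$. Hence
$N\leq[5]/[2]<2q^3$.

If $\dim\Sigma=6$, the $E_x$ are $N$ distinct hyperplanes of $\Sigma$. We use
the standard variance argument. The number $n_H$ of points of $A$ in a
hyperplane $H$ of $\Sigma$ has the mean value $\bar n=N[5]/[6]$. As
$[4][6]\leq[5]^2$,
\[
 N(\bar n-1)^2\leq\sum_H(n_H-\bar n)^2
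 =N[5]+N(N-1)[4]-\frac{N^2[5]^2}{[6]}\leq Nq^4 .
\]
So $\bar n\leq q^2+1$ and $N\leq(q^2+1)(q+1)<2q^3$.
\end{Proof}

\section{A general bound in dimension seven}

The two sides of~\eqref{eq:compatible} are described by a map which is linear
in $y$ and by a map which is linear in $x$. We first show that in an algebraic
family this forces the structure maps to come from a single bilinear product.

Let $\KK$ be an algebraically closed field, let $Y$ be a smooth irreducible
affine variety over $\KK$ with function field $\Omega$, and put
$R=\Omega\otimes\Omega$. Tensor products are taken over $\KK$. The ring $R$ is
a localization of the coordinate ring of $Y\times Y$, so it is a normal
noetherian domain. Its prime ideals of height one correspond to the prime
divisors of $Y\times Y$ which dominate both factors. For $f\in\Omega$ we write
$f'=f\otimes1$ and $f''=1\otimes f$, and likewise for vectors and matrices.
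The automorphism of $R$ exchanging the two factors is denoted by $\tau$.

By a theorem of Rosenlicht~\cite{Rosenlicht}, a regular function without zeros
on a product of two irreducible varieties over $\KK$ is a product of regular
functions on the factors. Hence every unit of $R$ has the form $f'g''$ with
$f,g\in\Omega^*$.

For a vector $x$ and a linear form $\theta$, the map $z\mapsto\theta(z)x$ is
denoted by $x\theta$.

\begin{lemma}\label{lem:linear}
Let $W$ be a finite-dimensional vector space over $\KK$. Let
$x\in\Omega\otimes W$ and $J\in\Omega\otimes\End(W)$ with $Jx\in\Omega x$. Let
$\Sigma\leq W$ be the smallest subspace with $x\in\Omega\otimes\Sigma$. Assume
that $\dim\Sigma\geq2$ and that
\begin{enumerate}
\item[(i)] $x'\wedge x''\wedge J'x''\wedge J''x'=0$,
\item[(ii)] $x'\wedge x''\wedge J'x''$ is non-zero modulo every prime ideal of
$R$ of height at most one.
\end{enumerate}
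Then there are $\gamma\in\Omega^*$, $\delta\in\Omega$,
$\theta\in\Omega\otimes W^*$, a sign $\varepsilon=\pm1$ and a $\KK$-bilinear
map $\mu:\Sigma\times\Sigma\to W$ with $\mu(z,w)=\varepsilon\mu(w,z)$, such
that $\tJ=\gamma J+\delta+x\theta$ satisfies
\[
 \tJ z=\mu(x,z)\quad\text{for all }z\in\Sigma .
\]
\end{lemma}
\begin{Proof}
By (i) and the image of (ii) under $\tau$, there are unique $c,a,b$ in the
field of fractions of $R$ with
\[
 J'x''=c\,J''x'+ax'+bx''.
\]
By Cramer's rule they lie in the localization of $R$ at every prime ideal of
height one, and hence in $R$. Applying $\tau$ and substituting, we get
$c\,\tau(c)=1$. So $c=f'g''$ with $f,g\in\Omega^*$, and $(fg)'(fg)''=1$. Hence
$fg$ is a constant $\varepsilon=\pm1$. After replacing $J$ by $J/f$, and with
new $a,b\in R$, we have
\begin{equation}\label{eq:ab}
 J'x''-\varepsilon J''x'=ax'+bx'',\qquad b=-\varepsilon\,\tau(a),
\end{equation}
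where the second equation follows by applying $\tau$ to the first.

Write $x=\sum_ix_ie_i$ for a basis $(e_i)$ of $\Sigma$. The $x_i\in\Omega$ are
linearly independent over $\KK$. Let $\Lambda$ be their $\KK$-span. We claim
that
\begin{equation}\label{eq:claim}
 a\in\Omega\otimes\Lambda+1\otimes\Omega .
\end{equation}
An element of $\Omega$ which is integral at all discrete valuations of
$\Omega/\KK$ lies in $\KK$. Looking at the image of $a$ in
$\Omega\otimes(\Omega/\Lambda)$, we see that it suffices to prove
$a\in\Omega\otimes\Lambda+O\otimes\Omega$ for the valuation ring $O$ of each
such valuation $\nu$.

Let $\pi$ be a uniformizer of $O$ and let $\kappa$ be the residue field. Since
$\kappa\otimes\Omega$ is a domain, $\nu$ extends to a valuation on $R$ whose
integral elements in $R$ form the ring $O\otimes\Omega$. The value of a vector
or a matrix is the minimal value of its entries. Choose $\lambda\in\Omega^*$
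such that $\hat x=\lambda x$ has value $0$, and let
$\bar x\in\kappa\otimes\Sigma$ be its reduction. As the $x_i''$ are linearly
independent over $\kappa$ and $\dim\Sigma\geq2$, we have
$\bar x\wedge x''\neq0$. So $\hat x'\wedge x''$ has value $0$.

Consider the maps $P=\lambda J+\delta+\hat x\theta$ with $\delta\in\Omega$ and
$\theta\in\Omega\otimes W^*$, restricted to $\Sigma$. By~\eqref{eq:ab},
\begin{equation}\label{eq:P}
 P'x''-\varepsilon J''\hat x'=a_P\hat x'+b_Px'',\qquad
 a_P=a+\theta'(x'')\in a+\Omega\otimes\Lambda ,
\end{equation}
with $b_P\in R$. By Cramer's rule, the values of $a_P$ and $b_P$ are at least
$\min\{\nu(P),0\}$. So it is enough to find an integral $P$.

Suppose that $\nu(P)=-r<0$, and let $\bar P$ be the reduction of $\pi^rP$.
Multiplying~\eqref{eq:P} by $\pi^r$ and reducing, we get
\[
 \bar Px''=\bar a\bar x+\bar bx''
 \quad\text{with }\bar a,\bar b\in\kappa\otimes\Omega .
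\]
From $P\hat x\in\Omega\hat x$ we obtain $\bar P\bar x\in\kappa\bar x$. Thus
$\bar P$ induces a $\kappa$-linear map from
$(\kappa\otimes\Sigma)/\gen{\bar x}$ to $(\kappa\otimes W)/\gen{\bar x}$. Its
composition with a projection onto $(\kappa\otimes\Sigma)/\gen{\bar x}$ has
the eigenvector $x''$ with eigenvalue $\bar b$. So $\bar b$ is algebraic over
$\kappa$. As $\KK$ is algebraically closed, $\kappa$ is algebraically closed in
the field of fractions of $\kappa\otimes\Omega$, and we get $\bar b\in\kappa$.
Now the linear independence of the $x_i''$ over $\kappa$ gives
$(\bar P-\bar b)e_i\in\kappa\bar x$ for all $i$. That is,
$\bar P=\bar b+\bar x\bar\theta$ for a linear form $\bar\theta$ over $\kappa$.
Lifting $\bar b$ and $\bar\theta$ to $O$ and subtracting $\pi^{-r}$ times the
resulting map from $P$, we increase $\nu(P)$. After finitely many steps $P$ is
integral, which proves~\eqref{eq:claim}.

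By~\eqref{eq:claim} we can write $a=h''+\eta'(x'')$ with $h\in\Omega$ and
$\eta\in\Omega\otimes W^*$. Then
$b=-\varepsilon h'-\varepsilon\eta''(x')$. For $\tJ=J+\varepsilon h-x\eta$,
equation~\eqref{eq:ab} becomes $\tJ'x''=\varepsilon\tJ''x'$, or
\[
 \sum_j(\tJ e_j)'\,x_j''=\varepsilon\sum_ix_i'\,(\tJ e_i)''.
\]
We apply to the second factor a $\KK$-linear form on $\Omega$ which is $1$ on
$x_j$ and $0$ on the other $x_i$. This shows that $\tJ e_j=\sum_ix_i\mu_{ij}$
with $\mu_{ij}\in W$. Substituting back gives $\mu_{ij}=\varepsilon\mu_{ji}$,
and we set $\mu(e_i,e_j)=\mu_{ij}$.
\end{Proof}

To obtain an algebraic family from a large finite set of $\alpha$-points, we
use the standard device of passing to an ultraproduct.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every prime power $q$, every
packing of $\GF(q)^7$ has at most $cq^3$ $\alpha$-points. In particular, this
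holds for every $q$-analog of the Fano plane.
\end{theorem}
\begin{Proof}
Assume that there are packings $\cB_i$ of $\GF(q_i)^7$ with $N_i$
$\alpha$-points such that $N_i/q_i^3\to\infty$. Then $q_i\to\infty$. Let
$\ell$ be the first coordinate function. After permuting coordinates, at least
$N_i/7$ of the $\alpha$-points have a generator $x$ with $\ell(x)=1$. For each
of them we fix a structure map and record the tuple
$(x,J_x,s_x,n_x)\in\GF(q_i)^{58}$. Let $\cP_i$ be the set of these tuples.

Let $\FF$ and $\cP\subseteq\FF^{58}$ be the ultraproducts of the $\GF(q_i)$
and of the $\cP_i$ with respect to a non-principal ultrafilter. The field
$\FF$ is infinite and perfect. Let $\KK$ be its algebraic closure and
$W=\KK^7$. Objects defined over $\FF$ are called \emph{rational}. Statements
about the packings are transferred to the ultraproduct by \L o\'s's theorem.
An ultraproduct of subsets of the $\cP_i$ is called \emph{small} if, for some
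constant $c$, its $i$-th member has at most $cq_i^3$ elements for almost all
$i$. Finite unions of small sets are small, and $\cP$ is not small.

\smallskip
\emph{Step 1: The varieties $Y$ and $X$.}
The rational points of a Zariski closed subset of $\KK^{58}$ are the solutions
of finitely many polynomial equations over $\FF$. So its intersection with
$\cP$ is an ultraproduct of subsets of the $\cP_i$. Let $Y$ be a minimal closed
set such that $\cP\cap Y$ is not small. Then $Y$ is irreducible, and no
non-empty open subset of $Y$ meets $\cP$ in a small set. In particular,
$\cP\cap Y$ is dense in $Y$.

Let $X\subseteq\{x\in W\mid\ell(x)=1\}$ be the closure of the image of $Y$
under the projection to the first component, let $d=\dim X$, and let
$\Sigma\leq W$ be the linear span of $X$. As the rational points are dense in
$X$, both $X$ and $\Sigma$ are rational. By Noether normalization, $X$ has a
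rational map to affine $d$-space which is given by polynomials and has fibers
of bounded size. So the $i$-th member of $\cP\cap Y$ has $O(q_i^d)$ elements.
Hence
\[
 d\geq4\quad\text{and}\quad\dim\Sigma\geq5 .
\]
For a smooth point $x\in X$, let $T_x\leq\Sigma$ be the span of $x$ and the
tangent vectors of $X$ at $x$. It has dimension $d+1$, and it is rational if
$x$ is.

We replace $Y$ by a smooth affine open subset which maps into the smooth
points of $X$, with all fibers of dimension at most $\dim Y-d$. Let
$\Omega=\KK(Y)$, and let $(x,J,s,n)$ be the tuple of coordinate functions on
$Y$. By density, it satisfies~\eqref{eq:quadratic}.

\smallskip
\emph{Step 2: The bilinear product.}
We check the assumptions of Lemma~\ref{lem:linear}. Condition (i) follows
from~\eqref{eq:compatible} by density. Suppose that (ii) fails. Then
$x'\wedge x''\wedge J'x''$ vanishes on a subvariety of $Y\times Y$ of
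codimension at most one which dominates the first factor. By the choice of the
fibers of $Y\to X$, there is a tuple $(x,J_x,s_x,n_x)\in\cP\cap Y$ for which
\[
 X\cap\{z\in W\mid x\wedge z\wedge J_xz=0\}
\]
has dimension at least $d-1$. The polynomial $T^2-s_xT+n_x$ is irreducible
over $\FF$. So $J_x$ has two conjugate eigenspaces of dimension $3$ on
$W/\gen{x}$, and the second set above is the union of their preimages $A_+$
and $A_-$. Each of these meets the hyperplane $\ell=1$ in an affine
$3$-space through $x$. It follows that $d=4$ and that $X$ contains one of the
two affine spaces. Since $X$ is rational, it contains both. Then
$T_x\geq A_++A_-=W$, which contradicts $\dim T_x=5$.

So Lemma~\ref{lem:linear} provides $\mu$, $\varepsilon$ and
$\tJ=\gamma J+\delta+x\theta$. With $\tilde s=\gamma s+2\delta$ and a suitable
$\tilde n\in\Omega$ we have
\begin{equation}\label{eq:tilde}
 (\tJ^2-\tilde s\tJ+\tilde n)z\in\Omega x\quad\text{for all }z\in W .
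\end{equation}

\smallskip
\emph{Step 3: Descent to $X$.}
Since $Y\to X$ may be inseparable, we show that $\tJ$, $\tilde s$ and
$\tilde n$ can be taken to be defined over $\Omega_0=\KK(X)$. Consider the
$\Omega_0$-linear map
\[
 \Omega_0\otimes\Sigma\to\Omega_0\otimes(W/\Sigma),\qquad z\mapsto\mu(x,z).
\]
By Lemma~\ref{lem:pairs}, there is a point of $\cP\cap Y$ at which
$\gamma,\gamma^{-1},\delta,\theta$ are regular and $\Sigma+J\Sigma=W$. At this
point the map is surjective. Hence it is surjective over $\Omega_0$, and every
vector in its kernel at this point is the value of an element of its kernel
over $\Omega_0$. The kernel at the point is rational and has dimension at
least $3$, so it contains a vector $z$ for which $x,z,Jz$ are independent.

Thus there is $z\in\Omega_0\otimes\Sigma$ such that
$\mu(x,z)\in\Omega_0\otimes\Sigma$ and $x,z,\mu(x,z)$ are independent.
By~\eqref{eq:tilde},
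\[
 \mu(x,\mu(x,z))\equiv\tilde s\,\mu(x,z)-\tilde n\,z\pmod{\Omega x},
\]
and therefore $\tilde s,\tilde n\in\Omega_0$. By the surjectivity, every
$w\in W$ can be written as $z_1+\mu(x,z_2)$ with
$z_1,z_2\in\Omega_0\otimes\Sigma$, and then
\[
 \tJ w\equiv\mu(x,z_1)+\tilde s\,\mu(x,z_2)-\tilde n\,z_2\pmod{\Omega x}.
\]
After changing $\theta$ on a complement of $\Sigma$, all entries of $\tJ$ lie
in $\Omega_0$.

Call $x\in X$ \emph{good} if $\tJ,\tilde s,\tilde n$ are regular at $x$ and if
$x$ comes from a tuple in $\cP\cap Y$ at which
$\gamma,\gamma^{-1},\delta,\theta$ are regular. The good points are dense in
$X$ and do not form a small set. For a good point $x$ we denote the values of
our functions by an index, so that $\tJ_x=\gamma_xJ_x+\delta_x+x\theta_x$ with
$\gamma_x\neq0$.

\smallskip
\emph{Step 4: Differentiation.}
Let $x$ be good and let $u\neq0$ be a rational tangent vector of $X$ at $x$.
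On $X$, the vector $\mu(x,x)=\tJ x$ is a multiple of $x$. Differentiating along
$u$, we get $(1+\varepsilon)\tJ_xu\in\gen{x,u}$. As $x,u,J_xu$ are
independent, it follows that $\varepsilon=-1$.

Now let $x,y$ be distinct good points such that the block $B=B(x,y)$, with
scalars extended to $\KK$, is contained in $\Sigma$. Put $b=\mu(x,y)\in B$. We
keep the vector $y$ fixed. By~\eqref{eq:tilde} we have on $X$ the identity
\[
 \tJ^2y-\tilde s\tJ y+\tilde n\,y=\varphi\,x ,
\]
where $\varphi$ is the value of $\ell$ on the left-hand side. We differentiate
it at the point $x$ along a tangent vector $u$. The derivative of $\tJ$ maps
each $z\in\Sigma$ to $\mu(u,z)$. In particular, it maps $b$ to $\mu(u,b)$ and
$y$ to $\mu(u,y)=-\tJ_yu$. We obtain
\begin{equation}\label{eq:dx}
 \mu(u,b)-(\tJ_x-\tilde s_x)\tJ_yu\in\gen{u}+B .
\end{equation}
For $u=x$ the left-hand side lies in $B$. So~\eqref{eq:dx} holds for all
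$u\in T_x$. Exchanging $x$ and $y$ replaces $b$ by $-b$, and gives for all
$u\in T_y$
\begin{equation}\label{eq:dy}
 -\mu(u,b)-(\tJ_y-\tilde s_y)\tJ_xu\in\gen{u}+B .
\end{equation}
On $W/B$, the operator
$\tJ_x\tJ_y+\tJ_y\tJ_x-\tilde s_y\tJ_x-\tilde s_x\tJ_y$ differs from
$\gamma_x\gamma_yC_{xy}$ by a scalar. Adding~\eqref{eq:dx} and~\eqref{eq:dy},
we therefore arrive at
\begin{equation}\label{eq:eigen}
 C_{xy}u\in\gen{u}+B\quad\text{for all }u\in T_x\cap T_y .
\end{equation}

\smallskip
\emph{Step 5: The contradiction.}
We choose distinct good points $x,y$ with $B\leq\Sigma$ and
$T_x\cap T_y\not\leq B$. If $\Sigma\neq W$, then Lemma~\ref{lem:pairs} gives a
pair with $B\leq\Sigma$, and $\dim(T_x\cap T_y)\geq5+5-6=4$. If $\Sigma=W$ and
$d\geq5$, every pair will do. If $\Sigma=W$ and $d=4$, we take $y\notin T_x$,
which is possible because the good points span $W$. Then $T_x\cap T_y$ has
dimension at least $3$ and does not contain $y$, so it is not contained in
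$B$.

The subspaces $T_x\cap T_y$ and $B$ are rational, so there is a rational
vector $u$ in the first which is not in the second. By~\eqref{eq:eigen}, $u+B$
is an eigenvector of the rational operator $C_{xy}$, and its eigenvalue lies
in $\FF$. Hence almost all packings $\cB_i$ have two $\alpha$-points for which
$C_{xy}$ has an eigenvalue in $\GF(q_i)$. This contradicts
Lemma~\ref{lem:wedderburn}.
\end{Proof}

\begin{remark}
The proof does not give a value for $c$. For small $q$, the explicit bound
$N\leq2q^5+q^4+q^3+q^2+q+1$ of Theorem~\ref{thm:general} is available.
\end{remark}

\begin{remark}
Suppose that a $(6,2,3,q^2)_q$-GDD on the Desarguesian spread, such as the one
in~\cite[Theorem~4]{BKKNW}, can be lifted. Then the center of the projection
has an orbit of length at most $cq^3$ under the automorphism group of the
resulting $q$-analog of the Fano plane.
\end{remark}

\section{A construction}

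A \emph{regular parallelism} of $\PG(3,q)$ is a partition of its lines into
$q^2+q+1$ Desarguesian spreads. Penttila and Williams~\cite{PW} constructed one
for every $q\equiv2\pmod3$. It yields a lower bound to go with
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:example}
For every prime power $q\equiv2\pmod3$ there is a packing of $\GF(q)^7$ with
at least $q^2+q+1$ $\alpha$-points.
\end{theorem}
\begin{Proof}
Let $V=B\oplus U$ with $\dim B=3$. We index the spreads $\cS_P$ of a regular
parallelism of $\PG(U)$ by the points $P$ of $B$. For each $P$ we equip
$V/P=(B/P)\oplus U$ with the direct sum of a $\GF(q^2)$-structure on $B/P$ and
the structure on $U$ which defines $\cS_P$. The preimages in $V$ of the lines
of the resulting Desarguesian spreads are taken as blocks.

The plane $B$ is a block. Every other block $B'$ meets $B$ in exactly the
point $P$ from which it arises, and its image in $V/B\cong U$ is a line of
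$\cS_P$. Two blocks through the same point $P$ meet only in $P$. Suppose that
blocks $B',B''\neq B$ arising from points $P\neq Q$ share a line. This line is
disjoint from $B$, so its image in $U$ is a line which belongs to both $\cS_P$
and $\cS_Q$. This is impossible. Thus the blocks form a packing, and all
points of $B$ are $\alpha$-points.
\end{Proof}

So for packings the best exponent in Theorem~\ref{thm:main} lies between $2$
and $3$. We leave open its exact value, and also the question whether a
$q$-analog of the Fano plane can have any $\alpha$-point at all.

\begin{thebibliography}{99}

\bibitem{BEOVW}
M.~Braun, T.~Etzion, P.~R.~J. \"Osterg{\aa}rd, A.~Vardy and A.~Wassermann.
Existence of $q$-analogs of Steiner systems.
\emph{Forum Math. Pi} 4 (2016), e7.

\bibitem{BKKNW}
M.~Buratti, M.~Kiermaier, S.~Kurz, A.~Naki\'c and A.~Wassermann.
$q$-analogs of group divisible designs.
In \emph{Combinatorics and Finite Fields}, De Gruyter, 2019. arXiv:1804.11172.

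\bibitem{Cameron}
P.~J. Cameron.
Generalisation of Fisher's inequality to fields with more than one element.
In \emph{Combinatorics}, London Math. Soc. Lecture Note Ser. 13,
Cambridge University Press, 1974, 9--13.

\bibitem{Delsarte}
P.~Delsarte.
Association schemes and $t$-designs in regular semilattices.
\emph{J. Combin. Theory Ser. A} 20 (1976), 230--243.

\bibitem{EG}
J.~S. Ellenberg and D.~Gijswijt.
On large subsets of $\mathbb{F}_q^n$ with no three-term arithmetic
progression.
\emph{Ann. of Math.} 185 (2017), 339--343.

\bibitem{EH}
T.~Etzion and N.~Hooker.
Residual $q$-Fano planes and related structures.
\emph{Electron. J. Combin.} 25 (2018), P2.3.

\bibitem{HS}
O.~Heden and P.~A. Sissokho.
On the existence of a $(2,3)$-spread in $V(7,2)$.
\emph{Ars Combin.} 124 (2016), 161--164.

\bibitem{Hirschfeld}
J.~W.~P. Hirschfeld.
\emph{Projective Geometries over Finite Fields}.
Second edition, Oxford University Press, 1998.

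\bibitem{KSS}
P.~Keevash, A.~Sah and M.~Sawhney.
The existence of subspace designs.
arXiv:2212.00870.

\bibitem{Kiermaier}
M.~Kiermaier.
On $\alpha$-points of $q$-analogs of the Fano plane.
\emph{Des. Codes Cryptogr.} 90 (2022), 1335--1345.

\bibitem{Kurz}
S.~Kurz.
Alpha-points of a putative binary $q$-analog of the Fano plane.
arXiv:2611.30333.

\bibitem{PW}
T.~Penttila and B.~Williams.
Regular packings of $\PG(3,q)$.
\emph{European J. Combin.} 19 (1998), 713--720.

\bibitem{Rosenlicht}
M.~Rosenlicht.
Toroidal algebraic groups.
\emph{Proc. Amer. Math. Soc.} 12 (1961), 984--988.

\bibitem{Thomas}
S.~Thomas.
Designs and partial geometries over finite fields.
\emph{Geom. Dedicata} 63 (1996), 247--253.

\end{thebibliography}

\end{document}
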